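\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Lattice Fundamental Measure Theory beyond Two-Particle Cavities: Convergent Functionals for Dimers on Square Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Within classical density functional theory, we consider dimers on the square lattice. The functional of Lafuente and Cuesta is exact on one-particle cavities, and that of Zimmermann and Oettel on two-particle cavities. We continue the latter to a sequence of finite-range functionals $\F_m$ which are exact on all cavities holding at most $m+1$ particles, and prove that the sequence converges to the exact functional. The error per site is at most $9/(8m)$ for every density profile, close packing included. It is exponentially small in $m$ whenever the local packing fraction is bounded away from one. No sequence of functionals of comparable range can improve on either type of decay. We also give an explicit functional for three-particle cavities. It requires a root of a quintic, and we show that a solution by radicals is impossible from three particles on.
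\end{abstract}

\section{Introduction}\label{sec1}

Dimers on the square lattice are among the oldest models of a fluid of anisotropic molecules. Their entropy at close packing was found by Fisher and Kasteleyn \cite{fisher,kasteleyn}, and Heilmann and Lieb showed that there is no phase transition at lower densities \cite{hl}. The free energy of an inhomogeneous density profile is not known exactly. Lafuente and Cuesta (LC) approximated it by a fundamental measure theory (FMT) functional which is exact on cavities holding one particle \cite{lc02}. Zimmermann and Oettel (ZO) extended this to cavities holding two particles \cite{zo}. They raised two questions: how fast does an expansion in the capacity of the cavities converge, and can larger cavities still be solved in closed form?

Exactness on a prescribed family of cavities can always be arranged by M\"obius inversion \cite{lc05}, but this gives no control of the error for other profiles. Our aim is to construct functionals which are exact up to any given capacity and whose error is bounded for all profiles.

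We identify a dimer position with an edge $e=uv$ of $\Z^2$. A \emph{cavity} $G$ is a finite set of edges, and $V$ is the set of sites they touch. A configuration $M$ is a set of disjoint edges of $G$, and the \emph{capacity} of $G$ is the largest possible $|M|$. A density profile $\rho=(\rho_e)_{e\in G}$ defines local packing fractions and vacancy probabilities
\[
n_v=\sum_{e\ni v}\rho_e,\qquad p_v=1-n_v .
\]
Since the lattice is bipartite, $\rho$ arises from a probability distribution $\psi$ on configurations if and only if all $\rho_e\ge0$ and all $n_v\le1$ (see e.g.\ \cite{lelarge}). All profiles below satisfy these conditions. We set $k_BT=1$, $\sigma(x)=x\log x$ and $h(x)=-\sigma(x)-\sigma(1-x)$. The exact free energy is Levy's functional \cite{levy,ds},
\begin{equation}
\F[\rho]=\min_{\psi\to\rho}\sum_M\sigma(\psi(M)).
\end{equation}

We use the following standard facts on exponential families \cite{wj}. The functional $\F$ is convex and continuous, and
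\begin{equation}\label{legendre}
\F[\rho]=\sup_{z>0}\Big[\sum_e\rho_e\log z_e-\log Z(G)\Big],\qquad Z(G)=\sum_M\prod_{e\in M}z_e .
\end{equation}
Call $\rho$ \emph{interior} if all $\rho_e>0$ and all $p_v>0$. An interior profile is the Gibbs profile of exactly one set of activities $z_e$, and these attain the supremum. Moreover $\partial\F/\partial\rho_e=\log z_e$, and the Hessian of $\F$ is the inverse of the covariance matrix $C$ of the occupation numbers.

Section~\ref{sec2} describes the difference between the LC functional and $\F$. In Section~\ref{sec3} we solve the three-particle problem and define the functionals $\F_m$ for arbitrary capacity. Section~\ref{sec4} contains our main result, the error bound \eqref{main}, together with a lower bound and a comparison with the earlier functionals. Section~\ref{sec5} relates these results to previous work. The longer proofs are collected in the supplement.

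\section{Derivation of the Loop Correction to Lattice FMT using Levy's Functional}\label{sec2}

The LC functional for dimers, with its ideal gas part included, is
\begin{equation}\label{LC}
\F_\LC[\rho]=\sum_e\big[\sigma(\rho_e)-\sigma(1-\rho_e)\big]+\sum_v\sigma(p_v).
\end{equation}
Fix a profile $\rho$. For a set of edges $H$, let $\F(H)$ and $\F_\LC(H)$ denote the values obtained after setting $\rho$ to zero outside $H$. We define the \emph{loop correction}
\begin{equation}
\Delta(H)=\F_\LC(H)-\F(H).
\end{equation}
It has two properties on which the construction rests. Both are proved in Section~\ref{supp1}.

The first is additivity. The \emph{blocks} of a graph are its maximal 2-connected subgraphs and its bridges. Two distinct edges belong to the same block if and only if they lie on a common cycle. The LC functional treats the interaction through a single shared site exactly, which gives
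\begin{equation}\label{blocks}
\Delta(H)=\sum_{K\text{ block of }G}\Delta(H\cap K)\qquad\text{for all }H\subseteq G .
\end{equation}
For a single edge $\Delta=0$, so only blocks containing cycles contribute.

The second property bounds the effect of removing one edge:
\begin{equation}\label{increment}
0\le\Delta(H)-\Delta(H\setminus e)\le h(\rho_e).
\end{equation}
This remains valid at close packing, where the activities diverge. The left inequality is obtained by integrating the bound
\begin{equation}\label{activity}
z_e\le\frac{\rho_e(1-\rho_e)}{p_up_v},\qquad e=uv,
\end{equation}
which holds for interior profiles. Its right-hand side is the activity predicted by the LC functional.

Let $\Lambda_{a\times b}(\mathbf s)$ be the set of edges inside the box of $a$ columns and $b$ rows of sites with lower left corner $\mathbf s$. We write
\begin{equation}
\Delta_{a\times b}=\sum_{\mathbf s\in\Z^2}\Delta\big(\Lambda_{a\times b}(\mathbf s)\big).
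\end{equation}
The ZO functional adds to $\F_\LC$, for each unit square, the exact excess free energy of the square minus its LC value. In the present notation it is therefore
\begin{equation}\label{ZO}
\F_{\mathrm{ZO}}=\F_\LC-\Delta_{2\times2}.
\end{equation}

\section{An extension to cavities of any capacity}\label{sec3}

\subsection{The $3\times2$ cavity}

Consider the box with three columns and two rows. Let $uv$ be its middle vertical edge, with density $\rho_0$ and activity $z_0$. On side $j\in\{1,2\}$ of this edge, let $\alpha_j$ and $\beta_j$ be the densities of the horizontal edges at $u$ and at $v$, and let $\gamma_j$ be that of the outer vertical edge. We take the profile to be interior; other profiles follow by continuity.

We parametrize the activities by
\[
\tau_j=\frac{z_{\gamma_j}}{1+z_{\gamma_j}},\qquad a_j=(1-\tau_j)z_{\alpha_j},\qquad b_j=(1-\tau_j)z_{\beta_j},
\]
and put $a=1+a_1+a_2$ and $b=1+b_1+b_2$. The three edges of side $j$ cover neither of $u,v$, only $u$, only $v$, or both. Up to the common factor $(1-\tau_j)^{-1}$, these cases have the weights $1$, $a_j$, $b_j$ and $a_jb_j/(1-\tau_j)$. Hence
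\[
Z=\frac{Y}{(1-\tau_1)(1-\tau_2)},\qquad Y=ab+z_0+\sum_j\frac{a_jb_j\tau_j}{1-\tau_j}.
\]
With $Q=ab/Y$ and $q_j=a_jb_j\tau_j/[(1-\tau_j)Y]$, differentiation of $\log Z$ gives
\begin{equation}\label{dens}
\rho_0=\frac{z_0}{Y},\quad \alpha_j=q_j+\frac{Qa_j}{a},\quad \beta_j=q_j+\frac{Qb_j}{b},\quad \gamma_j=q_j+(1-\alpha_j-\beta_j)\tau_j .
\end{equation}
It follows that
\begin{equation}\label{qQ}
q_j=\gamma_j-(1-\alpha_j-\beta_j)\tau_j,\qquad Q=1-\rho_0-q_1-q_2 ,
\end{equation}
and that $p_u=Q/a$ and $p_v=Q/b$. The remaining parameters are thus
\begin{equation}\label{inverse}
a_j=\frac{\alpha_j-q_j}{p_u},\qquad b_j=\frac{\beta_j-q_j}{p_v},\qquad Y=\frac{Q}{p_up_v},\qquad z_0=\rho_0Y .
\end{equation}
Inserting them into the definition of $q_j$ leaves two equations for $\tau_1$ and $\tau_2$,
\begin{equation}\label{coupled}
\tau_j(\alpha_j-q_j)(\beta_j-q_j)=(1-\tau_j)\,q_j\,Q,\qquad j=1,2 .
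\end{equation}

Equations \eqref{qQ} and \eqref{coupled} have exactly one solution with $0<\tau_j<1$ and $0<q_j<\min(\alpha_j,\beta_j)$. The Gibbs state provides one. Conversely, any such solution has $Q=p_u+\sum_j(\alpha_j-q_j)>0$, so \eqref{inverse} defines positive activities. These give $a=Q/p_u$ and $b=Q/p_v$, and by \eqref{coupled} they reproduce $Y$, $q_j$ and the densities \eqref{dens}. Uniqueness of the activities then implies uniqueness of the solution. From \eqref{legendre} we obtain the exact free energy of the cavity,
\begin{align}
\F^{3\times2}={}&\sigma(\rho_0)+\sigma(p_u)+\sigma(p_v)-(1-\rho_0)\log Q
+\sum_{j}\Big[\alpha_j\log(\alpha_j-q_j)+\beta_j\log(\beta_j-q_j)\nonumber\\
&+\gamma_j\log\tau_j+(1-\alpha_j-\beta_j-\gamma_j)\log(1-\tau_j)\Big].\label{F32}
\end{align}

The cubic terms in \eqref{coupled} cancel. Each equation is at most quadratic in its own unknown and linear in the other, so elimination leads to a polynomial of degree at most five. In contrast to the quadratic equation of the square cavity, \emph{this polynomial cannot in general be solved by radicals}. Section~\ref{supp2} gives a rational profile for which its Galois group is $S_5$.

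This one cavity suffices for capacity three. \emph{The functional}
\begin{equation}\label{F3}
\F^{(3)}=\F_\LC-\Delta_{3\times2}-\Delta_{2\times3}+3\Delta_{2\times2}
\end{equation}
\emph{is exact on every cavity that holds at most three dimers.}

By \eqref{blocks} it is enough to check this for a single 2-connected block $K$. The outer boundary of $K$ is a cycle with the same bounding box as $K$. Its length is at most six, because a cycle of length $2k$ holds $k$ dimers. If $K$ is a unit square, it is counted $2+2-3=1$ times in \eqref{F3}. Otherwise its bounding box is, say, $3\times2$, and this box contributes $\Delta(K)$. Every other box meets $K$ in a forest or in a unit square, and each unit square of $K$ is counted a further $1+2-3=0$ times.

\subsection{Cavities with arbitrarily many particles}

For $m\ge1$ we define
\begin{equation}\label{Fm}
\boxed{\;\F_m=\F_\LC-\frac1{m^2}\Big(\Delta_{2m\times2m}-\Delta_{2m\times m}-\Delta_{m\times2m}+\Delta_{m\times m}\Big).\;}
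\end{equation}
This functional has all symmetries of the lattice and requires Levy's functional only on boxes of side at most $2m$. A single row or column contains no cycle, so $\F_1$ is the ZO functional \eqref{ZO}.

The coefficients are chosen so that the error can be expressed through cuts a distance $m$ apart. Choose $t$ uniformly in $\{1,\dots,2m\}$. Let $A_o$ consist of the horizontal edges between columns $i$ and $i+1$ with $i\equiv t \pmod{2m}$, and $B_o$ of those with $i\equiv t+m$. Define sets $A_x,B_x$ of vertical edges in the same way. For a function $\phi$ of edge sets and $k\in\{o,x\}$, put
\[
(T_k\phi)(H)=\E\big[\phi(H\setminus A_k)+\phi(H\setminus B_k)-\phi(H\setminus(A_k\cup B_k))\big].
\]
The operators $T_o$ and $T_x$ commute. If the lattice is cut into $a\times b$ boxes with a uniformly random offset, the mean of $\Delta$ is $\Delta_{a\times b}/(ab)$ by additivity. The nine terms of $T_oT_x\Delta$ therefore add up to
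\[
(T_oT_x\Delta)(G)=4\,\frac{\Delta_{2m\times2m}}{4m^2}-2\,\frac{\Delta_{2m\times m}}{2m^2}-2\,\frac{\Delta_{m\times2m}}{2m^2}+\frac{\Delta_{m\times m}}{m^2}=\F_\LC-\F_m .
\]
Consequently
\[
\F_m-\F=(1-T_oT_x)\Delta=\tfrac12(1+T_x)(1-T_o)\Delta+\tfrac12(1+T_o)(1-T_x)\Delta ,
\]
evaluated at $G$. Here $(1-T_k)\Delta=\E D_k$, with the mixed difference
\begin{equation}\label{D}
D_k(H)=\Delta(H)-\Delta(H\setminus A_k)-\Delta(H\setminus B_k)+\Delta(H\setminus(A_k\cup B_k)).
\end{equation}
Since $\frac12(1+T_k)$ increases the maximum norm at most by a factor of two,
\begin{equation}\label{reduction}
|\F_m-\F|\le2\sum_{k\in\{o,x\}}\ \max_{H\subseteq G}\E|D_k(H)| .
\end{equation}

It follows that \emph{$\F_m$ is exact on every cavity that holds at most $m+1$ dimers}. By \eqref{blocks}, $D_k$ is a sum over the blocks of $G$, and the four terms cancel for a block that misses $A_k$ or $B_k$. A block meeting both $A_o$ and $B_o$ contains a cycle through both, and this cycle visits at least $m+2$ columns. It has at least $2(m+1)$ horizontal and two vertical edges, so it holds $m+2$ dimers. The same applies to rows. More generally, $\F_m$ is exact on any cavity in which no cycle visits more than $m+1$ columns or more than $m+1$ rows.

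\section{Results}\label{sec4}

Our main result concerns arbitrary cavities and profiles. \emph{For every cavity, every profile and every $m\ge1$,}
\begin{subequations}\label{main}
\begin{equation}\label{mainA}
\frac{|\F_m[\rho]-\F[\rho]|}{|V|}\le\frac{9}{8m}.
\end{equation}
\emph{If $n_v\le\eta<1$ at all sites and $m\ge2$, then also}
\begin{equation}\label{mainB}
\frac{|\F_m[\rho]-\F[\rho]|}{|V|}\le\frac{4\eta}{(1-\eta)^2\,m}\exp\Big(-\frac{(1-\eta)^{5/2}}{11}\,m\Big).
\end{equation}
\end{subequations}
Neither low density nor slow variation of the profile is assumed.

To prove \eqref{mainA}, note that $D_k(H)$ is the difference of two numbers which, by \eqref{increment}, both lie between $0$ and $\sum_{e\in A_k}h(\rho_e)$. An edge of orientation $k$ belongs to $A_k$ with probability $1/(2m)$. Equation \eqref{reduction} and the concavity of $h$ give
\[
|\F_m-\F|\le\frac1m\sum_eh(\rho_e)\le\frac1{2m}\sum_{v\in V}4h(n_v/4)\le\frac{2h(1/4)}{m}|V| ,
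\]
and $2h(1/4)=1.1246\ldots<9/8$. Since $\F_m$ and $\F$ have the same domain, minimizing $\F_m$ in any external potential gives the grand potential per site to within $9/(8m)$ as well.

The reason for \eqref{mainB} is that $D_k$ is an integral of the direct correlation function between two sets at distance $m$. Section~\ref{supp3} shows that this function decays exponentially for every $\eta<1$, uniformly in the cavity and the profile, and deduces the bound.

Both types of decay are the best possible. We say that a functional has \emph{range} $R$ if it is a sum of terms, each depending only on the densities in one $R\times R$ box. Thus $\F_m$ has range $2m$ for $m\ge2$. Section~\ref{supp4} proves that \emph{for every functional $\widetilde\F$ of range $R\ge2$ and every $0<\eta\le1$, there is a profile with $n_v\le\eta$ such that}
\begin{equation}\label{lower}
\frac{|\widetilde\F[\rho]-\F[\rho]|}{|V|}\ge\frac{\log2}{16(R+1)}\Big(\frac{\eta}{2-\eta}\Big)^{2R+2}.
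\end{equation}
The smallest worst-case error at range $R$ is therefore of order $1/R$ if close packing is allowed. For fixed $\eta<1$ it lies between two decaying exponentials in $R$. The profile in \eqref{lower} lives in a cavity of capacity at most $R+1$. Exactness up to capacity $N\ge3$ thus requires range at least $N$, and $\F_{N-1}$ achieves it with range $2N-2$.

Next we consider bulk systems. The proof of \eqref{main} applies without change to a large torus whose side is a multiple of $2m$. The bulk free energy density of $\F_m$ therefore converges to the exact one at every packing fraction and every degree of orientational order. In the isotropic close-packed state, $\rho_e=1/4$, the limit is $-\mathsf G/\pi$, where $\mathsf G$ is Catalan's constant \cite{fisher,kasteleyn}.

In this state the functional \eqref{F3} can be evaluated in closed form. Put $x=4q_1=4q_2$. Then \eqref{coupled} becomes $(1-x)^3=x(1+x)(3-2x)$, that is,
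\[
x^3+2x^2-6x+1=0,\qquad x=0.178194\ldots
\]
The loop corrections of a single box are, from \eqref{F32} and from the square cavity (where $z_e=1/\sqrt2$),
\begin{align*}
\Delta(\Lambda_{3\times2})&=7\log2-\tfrac{21}4\log3-\tfrac32\log(1-x)-\tfrac12\log(1+x)+\tfrac34\log(3-2x),\\
\Delta(\Lambda_{2\times2})&=\tfrac72\log2-3\log3+\log(1+\sqrt2).
\end{align*}
With $f_\LC=2\log2-\frac32\log3$, the free energy density of $\F^{(3)}$ is
\begin{equation}
f^{(3)}=3\log\big[(1+\sqrt2)(1-x)\big]+\log(1+x)-\tfrac32\log(6-4x).
\end{equation}
It compares with the earlier values as follows.
\begin{center}
\begin{tabular}{lccc}
\toprule
functional & exact up to capacity & free energy density & error\\
\midrule
LC \cite{lc02} & 1 & $-0.2616$ & $0.0299$\\
ZO \cite{zo} & 2 & $-0.2732$ & $0.0184$\\
Eq.~\eqref{F3} & 3 & $-0.2786$ & $0.0130$\\
exact & all & $-0.2916$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

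As a confined system, Ref.~\cite{zo} considered the $3\times3$ box and reported relative errors of up to about $1.2\%$ for the LC functional and $0.3\%$ for the ZO functional. No cycle in this box visits four rows or columns, so $\F_2$ is exact there for every profile.

\section{Conclusion with remarks on related publications}\label{sec5}

Building a functional from exactly solved clusters is an established idea. LC showed that M\"obius inversion yields a unique functional which is exact on a given family of clusters and their intersections \cite{lc05}. Equation \eqref{F3} is a combination of this kind, and its coefficients are those of the finite lattice method of de Neef and Enting \cite{dne}. What is new in it is the solution \eqref{F32}. The auxiliary variables $\tau_j$ play a role similar to the collective variable of Percus and Zhang for the Ising ring \cite{pz}. In \eqref{Fm}, the unit differences of the finite lattice method are replaced by differences of step $m$, as in the de la Vall\'ee Poussin means of Fourier analysis. This choice produces the factor $1/m$ in \eqref{main}.

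Schlijper proved convergence of a cluster variation hierarchy for translation invariant systems \cite{schlijper}. For inhomogeneous classical fluids, rigorous approximations are available at low density \cite{jkt} and for slowly varying profiles \cite{jlm}. Cocco and Monasson related the convergence of cluster expansions at fixed marginals to the short range of the inverse susceptibility in Ising models \cite{cm}. The bound \eqref{mainB} establishes this mechanism for dimers at every packing fraction below one. For longer lattice rods, neural functionals of finite range have recently improved on the LC functional, with their accuracy assessed by simulation \cite{bwo}. Any such free energy functional for dimers is subject to \eqref{lower}.

Several of our tools come from the theory of matchings, where $-\F_\LC$ is known as the Bethe entropy. The inequality $\Delta\ge0$ is the dual form of bounds by Schrijver, Gurvits and Lelarge \cite{schrijver,gurvits,lelarge}. The correlation inequality behind \eqref{activity} goes back to Heilmann and Lieb \cite{hl}, and Csikv\'ari used it to compare the exact and Bethe entropies on vertex-transitive graphs \cite{csikvari}. Kahn and Kayll proved that activities are bounded and distant edges nearly independent away from close packing \cite{kk}. Our walk estimate follows the path-tree method of \cite{godsil,bayati}, and we pass from $C$ to its inverse with the exponential weights of Combes and Thomas \cite{ct}.

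In summary, the ZO functional is the first member of a sequence which is exact on cavities of growing capacity and converges to Levy's functional for all profiles. Capacity two is the last at which the cavity problem is solvable by radicals. Some questions remain open. Near close packing, \eqref{mainB} and \eqref{lower} place the optimal decay rate between constant multiples of $(1-\eta)^{5/2}$ and $1-\eta$, and we have not closed this gap. The lower bound concerns the worst profile, so convergence in bulk may be faster. Finally, the proofs use the fact that a dimer covers exactly two sites, and they do not extend directly to longer rods.

\section*{Data Availability Statement}
No data were generated. The decimal values derived here are evaluations of the stated formulas.

\appendix
\section{Supplement}

Throughout, $H-v$ denotes the cavity $H$ with all edges at the site $v$ removed, $X_e$ is the occupation number of the edge $e$, and $S$ is the Shannon entropy.

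\subsection{Properties of the loop correction}\label{supp1}

\emph{Proof of \eqref{blocks}.}
Both $\F$ and $\F_\LC$ are additive over cavities without common sites. Suppose that $H=H_1\cup H_2$, where $H_1$ and $H_2$ share exactly one site $v$. Put $M_i=M\cap H_i$, and let $J_i$ record which dimer of $M_i$, if any, covers $v$. The joint law of $(J_1,J_2)$ is fixed by $\rho$, and so is
\[
I=S(J_1)+S(J_2)-S(J_1,J_2)=\sigma\big(1-n_v^{(1)}-n_v^{(2)}\big)-\sigma\big(1-n_v^{(1)}\big)-\sigma\big(1-n_v^{(2)}\big).
\]
Here $n_v^{(i)}$ is the contribution of $H_i$ to $n_v$. Every distribution with the given profile satisfies
\[
S(M)\le S(J_1,J_2)+S(M_1|J_1)+S(M_2|J_2)=S(M_1)+S(M_2)-I\le-\F(H_1)-\F(H_2)-I .
\]
Equality is attained by first drawing $(J_1,J_2)$ and then drawing the $M_i$ independently, each from the optimal distribution on $H_i$ conditioned on $J_i$. Hence $\F(H)=\F(H_1)+\F(H_2)+I$. By \eqref{LC}, $\F_\LC$ obeys the same identity, so $\Delta(H)=\Delta(H_1)+\Delta(H_2)$. The blocks of $G$ can be ordered so that each shares at most one site with the union of the preceding ones. Induction along this order gives \eqref{blocks}.

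\medskip
\emph{Proof of \eqref{activity}.}
We first show that, for $e=uv\in H$,
\begin{equation}\label{switch}
Z(H-u)\,Z(H-v)\le Z(H\setminus e)\,Z(H-u-v).
\end{equation}
Take configurations $M$ of $H-u$ and $M'$ of $H-v$. Neither contains $e$. The component of $u$ in their symmetric difference is either trivial or a path starting at $u$ with an edge of $M'$. This path enters every site of the sublattice opposite to $u$ through an edge of $M'$, so it avoids $v$. Exchanging $M$ and $M'$ along the path gives a configuration of $H\setminus e$ and one of $H-u-v$. The exchange preserves the product of the weights. It also preserves the symmetric difference, so it is injective. This proves \eqref{switch}.

The bound \eqref{activity} follows on inserting
\[
\rho_e=\frac{z_eZ(H-u-v)}{Z(H)},\quad 1-\rho_e=\frac{Z(H\setminus e)}{Z(H)},\quad p_u=\frac{Z(H-u)}{Z(H)},\quad p_v=\frac{Z(H-v)}{Z(H)} .
\]

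\medskip
\emph{Proof of \eqref{increment}.}
Let $p_u,p_v$ refer to the profile on $H$. If this profile is interior, then
\[
\frac{\partial\Delta}{\partial\rho_e}=\log\frac{\rho_e(1-\rho_e)}{p_up_v}-\log z_e\ge0 .
\]
Integration in $\rho_e$ from zero gives the left inequality, and continuity extends it to all profiles.

For the right inequality, let $M$ have the optimal distribution on $H$. Then
\[
-\F(H)=S(M\setminus e)+S(X_e\,|\,M\setminus e),\qquad S(M\setminus e)\le-\F(H\setminus e).
\]
The conditional entropy cannot decrease if we condition only on whether $u$ is covered by a dimer other than $e$. Hence
\[
\F(H\setminus e)-\F(H)\le\sigma(p_u+\rho_e)-\sigma(p_u)-\sigma(\rho_e).
\]
On the other hand, \eqref{LC} gives
\[
\F_\LC(H)-\F_\LC(H\setminus e)=\sigma(\rho_e)-\sigma(1-\rho_e)+\sum_{w\in\{u,v\}}\big[\sigma(p_w)-\sigma(p_w+\rho_e)\big].
\]
The two right-hand sides add up to $-\sigma(1-\rho_e)+\sigma(p_v)-\sigma(p_v+\rho_e)$. This is at most $h(\rho_e)$, because $\sigma(p_v+\rho_e)\ge\sigma(p_v)+\sigma(\rho_e)$.

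\subsection{The quintic}\label{supp2}

In the $3\times2$ cavity take $\gamma_2=1/3$ and all other densities equal to $1/6$. This profile is interior. With $x=6q_1=1-4\tau_1$ and $y=6q_2=2-4\tau_2$, Eqs.~\eqref{coupled} read
\[
(1-x)^3=x(3+x)(5-x-y),\qquad (2-y)(1-y)^2=y(2+y)(5-x-y).
\]
Since $x>0$, they are equivalent to
\[
y=\frac{-x^2+18x-1}{x(x+3)},\qquad (1+x)y^2+(2x-15)y+2=0 .
\]
Eliminating $y$ shows that $x$ is a root of
\[
g(x)=x^5-12x^4-183x^3+493x^2-10x-1\equiv(x^2+2)(x^3+3x^2+2)\pmod5 .
\]
Neither factor has a root modulo $5$, so both are irreducible. If $g$ were reducible over $\mathbb Q$, it would therefore have a monic integer quadratic factor congruent to $x^2+2$. The constant term of this factor would be $\pm1$, which is not congruent to $2$. Thus $g$ is irreducible, and its Galois group contains a 5-cycle.

By Dedekind's theorem, the degrees in a squarefree factorization modulo a prime form the cycle type of an element of the Galois group. Here the type is $(2,3)$, and the cube of that element is a transposition. A 5-cycle and a transposition generate $S_5$. Hence $x$ is not expressible by radicals, and neither is the activity
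\[
z_{\gamma_1}=\exp\frac{\partial\F}{\partial\gamma_1}=\frac{1-x}{3+x}.
\]
This activity is a ratio of two configuration probabilities, and every functional which is exact up to capacity three must reproduce it.

\subsection{Decay of the direct correlation function}\label{supp3}

Let $\rho$ be an interior profile on $H$ with $n_v\le\eta<1$, and put
\[
\varepsilon=1-\eta,\qquad \kappa=\varepsilon^{5/2}/11 .
\]
Let $d(e,f)$ be the graph distance on lattice edges in which two edges sharing a site are neighbors. For a vector $\xi$ indexed by edges, write $\|\xi\|^2=\sum_e\xi_e^2/\rho_e$. We show that if the supports of $\xi$ and $\zeta$ are at distance at least $m$, then
\begin{equation}\label{near}
|\xi^{\mathsf T}C^{-1}\zeta|\le2\varepsilon^{-2}\ee^{-\kappa m}\|\xi\|\,\|\zeta\| .
\end{equation}
The off-diagonal entries of $-C^{-1}$ form the direct correlation function.

\medskip
\emph{Step 1: a lower bound on $C$.}
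Let $M,M'$ be independent samples of the Gibbs state. Then
\[
\theta^{\mathsf T}C\theta=\tfrac12\E\Big[\sum_e\theta_e(X_e-X'_e)\Big]^2 .
\]
The joint law is invariant under exchanging $M$ and $M'$ on any one component of their symmetric difference. The cross terms between different components therefore vanish, and a sum of squares remains. We keep only the components consisting of a single edge. The edge $e=uv$ is such a component with probability
\[
\frac{2z_eZ(H-u-v)^2}{Z(H)^2}=\frac{2\rho_e^2}{z_e}\ge2\varepsilon^2\rho_e ,
\]
where \eqref{activity} was used. Hence
\begin{equation}\label{coercive}
\theta^{\mathsf T}C\theta\ge\varepsilon^2\sum_e\rho_e\theta_e^2 .
\end{equation}

\medskip
\emph{Step 2: decay of $C$.}
By \eqref{activity}, $\sum_{e\ni v}z_e\le\eta/\varepsilon^2$ at every site. Keep these activities fixed. For $K\subseteq H$, let $\pi_f(K)$ be the occupation probability of $f$ in the Gibbs state on $K$, with $\pi_f(K)=0$ for $f\notin K$. Put $I_f(K,v)=\pi_f(K)-\pi_f(K-v)$. Conditioning on the dimer at $v$ gives
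\begin{equation}\label{recursion}
I_f(K,v)=\sum_w\pi_{vw}(K)\big[\delta_{f,vw}-I_f(K-v,w)\big].
\end{equation}
Consider the self-avoiding walk which moves from $(K,v)$ to $(K-v,w)$ with probability $\pi_{vw}(K)$ and stops otherwise. Iterating \eqref{recursion} shows that $|I_f(K,v)|$ is at most the probability that this walk traverses $f$.

For $vw\in K$, let $r_w=Z(K-v-w)/Z(K-v)$, which is the stopping probability at $(K-v,w)$. With $x=\sum_wz_{vw}r_w$ we have $\pi_{vw}(K)=z_{vw}r_w/(1+x)$. From any state, the probability of at least two further steps is thus
\[
\frac{x-\sum_wz_{vw}r_w^2}{1+x}\le\frac{x-\varepsilon^2x^2/\eta}{1+x}\le\eta .
\]
The first inequality is Cauchy--Schwarz. The second is equivalent to $\varepsilon x\le\eta+\varepsilon^2x^2/\eta$, whose right-hand side is at least $2\varepsilon x$. The walk therefore makes at least $k$ steps with probability at most $\eta^{\lfloor k/2\rfloor}\le\ee^{-\varepsilon(k-1)/2}$.

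For $e=uv$ and $f\ne e$,
\[
C_{ef}=\rho_e\big[\pi_f(H-u-v)-\pi_f(H)\big]=-\rho_e\big[I_f(H,u)+I_f(H-u,v)\big].
\]
The $k$th edge of a walk from $u$ or $v$ is at distance at most $k$ from $e$. Using $\cosh t-1\le t^2\ee^t/2$ for $t\ge0$ and $\kappa\le\varepsilon/10$, we obtain
\begin{align}
\sum_f|C_{ef}|\big(\cosh(\kappa d(e,f))-1\big)
&\le2\rho_e\sum_{k\ge1}\big(\cosh(\kappa k)-1\big)\ee^{-\varepsilon(k-1)/2}\nonumber\\
&\le\rho_e\kappa^2\ee^{1/2}\sum_{k\ge1}k^2\ee^{-2\varepsilon k/5}
\le\frac{53\kappa^2}{\varepsilon^3}\rho_e\le\frac{\varepsilon^2}{2}\rho_e .\label{moment}
\end{align}
In the second line we used
\[
\sum_{k\ge1}k^2\ee^{-ck}=\frac{\cosh(c/2)}{4\sinh^3(c/2)}\le\frac{2\cosh(c/2)}{c^3},
\]
which is at most $32/\varepsilon^3$ for $c=2\varepsilon/5$.

\medskip
\emph{Step 3: inversion.}
Let $\theta=C^{-1}\zeta$, $\varphi_e=\kappa\,d(e,\operatorname{supp}\zeta)$ and $y_e=\ee^{\varphi_e}\theta_e$. Since $\varphi$ vanishes on the support of $\zeta$ and $C$ is symmetric,
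\[
\sum_ey_e\zeta_e=\sum_e\ee^{2\varphi_e}\theta_e(C\theta)_e=\sum_{e,f}y_ey_fC_{ef}\cosh(\varphi_e-\varphi_f)\ge\frac{\varepsilon^2}2\sum_e\rho_ey_e^2 .
\]
For the last step, write $\cosh=1+(\cosh-1)$. The first part is bounded below by \eqref{coercive}. The second is bounded in absolute value by \eqref{moment}, using $|\varphi_e-\varphi_f|\le\kappa d(e,f)$ and $|y_ey_f|\le(y_e^2+y_f^2)/2$.

Cauchy--Schwarz now gives $(\sum_e\rho_ey_e^2)^{1/2}\le2\varepsilon^{-2}\|\zeta\|$. On the support of $\xi$ we have $|\theta_e|\le\ee^{-\kappa m}|y_e|$, and a second application of Cauchy--Schwarz proves \eqref{near}.

\medskip
\emph{Step 4: proof of \eqref{mainB}.}
We may discard edges of density zero. Fix $H\subseteq G$, an orientation $k$ and the cuts $A=A_k$ and $B=B_k$. Let $\xi$ and $\zeta$ be the restrictions of $\rho$ to $H\cap A$ and $H\cap B$. If either vanishes, then $D_k(H)=0$. Otherwise their supports are at distance at least $m$, since the midpoints of neighboring edges differ by at most one in each coordinate.

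Multiply the densities on $A$ by $s$ and those on $B$ by $t$, with $s,t\in(0,1]$. The resulting profiles on $H$ are interior and satisfy $n_v\le\eta$. For $m\ge2$ no site touches both $A$ and $B$, so $\partial_s\partial_t\F_\LC=0$. Writing $\rho(A)=\sum_{e\in A}\rho_e$ and applying \eqref{near} to the rescaled profile, we find
\[
|\partial_s\partial_t\Delta|=|\xi^{\mathsf T}C^{-1}\zeta|\le2\varepsilon^{-2}\ee^{-\kappa m}\sqrt{\frac{\rho(A)\rho(B)}{st}} .
\]
This is integrable, and $\Delta$ is continuous up to $s=0$ and $t=0$. Integration over the unit square yields
\[
|D_k(H)|\le8\varepsilon^{-2}\ee^{-\kappa m}\sqrt{\rho(A)\rho(B)}\le4\varepsilon^{-2}\ee^{-\kappa m}\rho(A\cup B).
\]
An edge of orientation $k$ lies in $A\cup B$ with probability $1/m$, and $\sum_e\rho_e\le\eta|V|/2$. Inserting this into \eqref{reduction} gives \eqref{mainB}.

\subsection{The lower bound}\label{supp4}

Let $K$ be the boundary cycle of the box with $R+1$ columns and two rows. It has $\ell=2R+2$ sites and as many edges. Give each edge the density $r=\eta/2$, and let $e,f$ be the two vertical edges. Consider the profiles on $K$, $K\setminus e$, $K\setminus f$ and $K\setminus\{e,f\}$. All four touch the same $\ell$ sites.

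No $R\times R$ box contains both $e$ and $f$, so the alternating sum of $\widetilde\F$ over these profiles, formed as in \eqref{D}, vanishes. So does that of $\F_\LC$. The last three cavities are forests, so the alternating sum of $\F$ equals $-\Delta(K)$. For at least one of the four profiles, therefore,
\begin{equation}\label{quarter}
|\widetilde\F-\F|\ge\Delta(K)/4 .
\end{equation}

It remains to bound $\Delta(K)$. By concavity and cyclic symmetry, the supremum in \eqref{legendre} may be restricted to constant activities. We write them as $z=y/(1-y)^2$ with $0<y<1$. The eigenvalues of the transfer matrix solve $\lambda^2=\lambda+z$ and are $1/(1-y)$ and $-y/(1-y)$. Thus $Z(K)=(1+y^\ell)/(1-y)^\ell$ and
\[
-\F(K)=\inf_y\big[\log(1+y^\ell)-\ell r\log y-\ell(1-2r)\log(1-y)\big].
\]
Put $y_0=r/(1-r)=\eta/(2-\eta)$. Then \eqref{LC} gives $\F_\LC(K)=-\ell(1-r)h(y_0)$, and hence
\[
\Delta(K)=\inf_y\big[\log(1+y^\ell)+\ell(1-r)\,\mathrm{KL}(y_0\|y)\big],
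\]
where $\mathrm{KL}$ is the relative entropy of two Bernoulli distributions.

Let $s=y^\ell$ and $s_0=y_0^\ell$. Relative entropy does not increase when $\ell$ independent bits are replaced by their product, so
\[
\ell\,\mathrm{KL}(y_0\|y)\ge\mathrm{KL}(s_0\|s)\ge s_0\log(s_0/s)+s-s_0 .
\]
Using also $1-r\ge1/2$ and $\log(1+s)\ge s/2$, we obtain
\[
\Delta(K)\ge\tfrac12\inf_{s>0}\big[2s-s_0+s_0\log(s_0/s)\big]=\tfrac12s_0\log2 .
\]
Inserting this into \eqref{quarter} and dividing by $|V|=\ell$ proves \eqref{lower}.

\end{document}
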